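\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Claim}[equation]{Claim}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PD}{\mathcal P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title{A short proof of the mean square bound for points of a random lattice in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
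Holmin proved that in dimensions $n=2,3$, the remainder in the count of lattice points in a ball of radius $t$ has mean square $O(t^{n-1})$, up to a power of $\log t$, over any compact set of lattices. We give a short proof based on Plancherel's theorem and the transformation formula for the theta function. The proof works in every dimension and removes the logarithm.
\end{abstract}

\section{Introduction}

For $X\in\GL_n(\R)$, let $N_X(t)$ count the points of the \textbf{lattice} $X\Z^n$ in $t\Omega$, where $\Omega\subseteq\R^n$ is the closed unit ball. We study the remainder
\[
	E_X(t):=N_X(t)-\frac{\vol(\Omega)\,t^n}{\abs{\det X}}
\]
as a function on the space of lattices $\GL_n(\R)/\GL_n(\Z)$. We write $\mu$ both for the Haar measure on $\GL_n(\R)$ and for the measure it induces on this space. The remainder comes from the roughly $t^{n-1}$ lattice cells that meet the sphere, so square root cancellation would give it the size $t^{(n-1)/2}$. G\"otze \cite{Gotze} conjectured that this is the correct exponent for a generic lattice. We refer to \cite{survey} for the history of the problem.

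More is known on average. Jarn\'ik \cite{Jarnik} showed, for almost every orthogonal lattice ($X$ diagonal) in dimension $n\geq4$, that the mean square over radii up to $t$ is $O(t^{n-1}(\log t)^{3n+3})$. For a fixed radius, Petridis and Toth \cite{PT} averaged over deformations of a planar lattice, and Hofmann, Iosevich and Weidinger \cite{HIW} obtained the mean square bound $O(t^{n-1+\delta})$, for every $\delta>0$, over orthogonal lattices in dimensions two and three. The main theorem of Holmin \cite{Holmin} states that for $n=2,3$ and any compact set $L_0$ of lattices, there is an integer $m>0$ such that
\[
	\Big(\int_{L_0}\abs{E_X(t)}^2\,d\mu(X)\Big)^{1/2}=O\big(t^{(n-1)/2}(\log t)^m\big).
\]
Kelmer \cite{Kelmer1,Kelmer2} later proved the mean square bound $O(t^{n-1}(\log t)^2)$ in every dimension by averaging over shears.

We prove Holmin's theorem in the following stronger form.

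\begin{Theorem}\label{main}
	Let $n\geq2$, and let $L_0\subseteq\GL_n(\R)/\GL_n(\Z)$ be compact. There is a constant $C=C(n,L_0)$ such that for all $t\geq1$,
	\[
		\Big(\int_{L_0}\abs{E_X(t)}^2\,d\mu(X)\Big)^{1/2}\leq C\,t^{(n-1)/2}.
	\]
\end{Theorem}

Holmin shows in \cite{Holmin} that the compactness hypothesis cannot be dropped when $n\geq 3$. Our argument also covers the family considered in \cite{HIW}. For $n\geq4$, the next bound is listed as unknown in \cite{Kelmer2}, even with an extra factor $t^\delta$, although Jarn\'ik's theorem is a close relative.

\begin{Theorem}\label{diagonal}
	Let $n\geq2$ and $0<a<b$. Then for $t\geq1$,
	\[
		\int_{[a,b]^n}\abs{E_{\diag(x_1,\ldots,x_n)}(t)}^2\,dx=O(t^{n-1}).
	\]
\end{Theorem}

Holmin's proof smooths the counting function, expands it using the Fourier transform of the ball, and estimates a double sum of oscillatory integrals through a case analysis and several Diophantine counts. Kelmer's proof uses an induction on the dimension, Fourier series of sawtooth functions, and estimates for integrals of Bessel type. It also applies to families of unimodular lattices, which ours does not. A third route for $n=2,3$, pointed out in \cite{HIW} (see also \cite{Kelmer1}), moves the work into the mean square theorems in the radius for individual lattices \cite{Bleher,ISS}.

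The proof below needs no smoothing of the counting function, no Bessel functions, no Diophantine counting and no induction. The Laplace transform of the remainder is given exactly by a theta function, whose exponents are \emph{linear} in the Gram matrix of the lattice. When the Laplace variable $z$ satisfies $\abs z\geq1$, integration by parts therefore shows that the terms of the theta series are almost orthogonal. The transformation formula reduces the case $\abs z<1$ to the same estimate.

The ingredients have earlier sources. Expressing the mean square of the remainder through the theta function goes back at least to Jarn\'ik \cite{Jarnik}. The use of dilations to trade a fixed radius for an average over radii is the observation from \cite{HIW} mentioned above. Oscillation in the coefficients of the quadratic form is exploited, with nonlinear phases, in \cite{PT,HIW,Holmin}. Our contribution is to combine these so that the single estimate in Lemma \ref{key} suffices.

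After fixing notation, we pass from lattices to Gram matrices in section \ref{sec:haar}. Section \ref{sec:setup} reduces Theorem \ref{main} to a bound for the theta function, which is established in sections \ref{sec:theta} and \ref{sec:end}. Theorem \ref{diagonal} is proved in section \ref{sec:diag}.

\begin{Remark}
	The proof bounds the integral of $\abs{E_X(t)}^2$ over any compact subset of $\GL_n(\R)$. As in \cite{Holmin}, one may therefore replace $\mu$ by any measure with bounded density with respect to Lebesgue measure on the entries of $X$.
\end{Remark}

\section{Notation}

Let $\PD$ be the set of positive definite symmetric $n\times n$ matrices $Q=(q_{ij})$. It is an open subset of $\R^{n(n+1)/2}$, with coordinates $q_{ij}$ for $i\leq j$ and Lebesgue measure $dQ$. We put $Q[k]:=k\T Qk$.

The letter $z=\sigma+is$ denotes a complex number with real part $\sigma>0$, and powers of $z$ are taken on the principal branch. Constants implied by $\ll$ and $O(\cdot)$ may depend on $n$ and on the compact set under discussion, but never on $t$, $z$ or a summation index.

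\section{The Haar measure in terms of Gram matrices}\label{sec:haar}

For $Q\in\PD$ and $u\geq0$, define
\[
	R_Q(u):=\#\{k\in\Z^n:Q[k]\leq u\}-\frac{\vol(\Omega)\,u^{n/2}}{\sqrt{\det Q}}.
\]
Then $E_X(t)=R_{X\T X}(t^2)$, and $R_{\lambda Q}(\lambda u)=R_Q(u)$ for every $\lambda>0$.

Let $\nu$ be the image of the Haar measure on $\GL_n(\R)$ under the proper map $X\mapsto X\T X$. It is invariant under the transitive action $Q\mapsto g\T Qg$ of $\GL_n(\R)$ on $\PD$, so it is a constant multiple of the standard invariant measure $(\det Q)^{-(n+1)/2}\,dQ$. The Haar measure is preserved by $X\mapsto\sqrt\lambda\,X$ and by the involutive automorphism $X\mapsto(X^{-1})\T$. Hence
\begin{equation}\label{nu}
	\text{$\nu$ has a continuous density and is invariant under $Q\mapsto\lambda Q$ and $Q\mapsto Q^{-1}$.}
\end{equation}

The compact set $L_0$ is contained in the image of a compact subset of $\GL_n(\R)$. The Gram matrices $X\T X$ of this subset form a compact set $K\subseteq\PD$, and
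\begin{equation}\label{gram}
	\int_{L_0}\abs{E_X(t)}^2\,d\mu(X)\leq\int_K R_Q(t^2)^2\,d\nu(Q).
\end{equation}

\section{Setup}\label{sec:setup}

Define
\[
	\theta_Q(z):=\sum_{k\in\Z^n}e^{-\pi zQ[k]},\qquad
	F_Q(z):=\theta_Q(z)-\frac{z^{-n/2}}{\sqrt{\det Q}}.
\]
We will use the classical transformation formula $\theta_Q(z)=z^{-n/2}(\det Q)^{-1/2}\,\theta_{Q^{-1}}(1/z)$, which is Poisson summation for a Gaussian. It says that
\begin{equation}\label{jacobi}
	F_Q(z)=\frac{z^{-n/2}}{\sqrt{\det Q}}\,\big(\theta_{Q^{-1}}(1/z)-1\big).
\end{equation}

The Laplace transform of $R_Q$ can be computed term by term. We have
\[
	\int_{Q[k]}^\infty e^{-\pi zu}\,du=\frac{e^{-\pi zQ[k]}}{\pi z},\qquad
	\vol(\Omega)\int_0^\infty u^{n/2}e^{-\pi zu}\,du=\frac{z^{-n/2}}{\pi z},
\]
the latter because $\vol(\Omega)=\pi^{n/2}/\Gamma(n/2+1)$. Thus $\int_0^\infty R_Q(u)e^{-\pi zu}\,du=F_Q(z)/(\pi z)$. Since $R_Q$ grows at most polynomially, the function $R_Q(u)e^{-\pi\sigma u}$ is in $L^1\cap L^2$ on $(0,\infty)$, and Plancherel's theorem gives
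\begin{equation}\label{plancherel}
	\int_0^\infty R_Q(u)^2e^{-2\pi\sigma u}\,du=\frac1{2\pi^2}\int_{-\infty}^\infty\frac{\abs{F_Q(z)}^2}{\abs z^2}\,ds.
\end{equation}

\begin{Claim}\label{claim}
	Theorem \ref{main} follows if, for every compact $K\subseteq\PD$ and all $z$ with $0<\sigma\leq1$,
	\begin{equation}\label{goal}
		\int_K\abs{F_Q(z)}^2\,d\nu(Q)\ll\sigma^{-n/2}\,\frac{\abs z^2}{\abs z^2+\sigma}.
	\end{equation}
\end{Claim}

\begin{proof}
	Let $K$ be as in \eqref{gram}, and let $K'$ be the compact set $\{\lambda Q:Q\in K,\ 1\leq\lambda\leq2\}$. If $u=\lambda t^2$ with $1\leq\lambda\leq2$, then by dilation invariance,
	\[
		\int_KR_Q(t^2)^2\,d\nu(Q)=\int_KR_{\lambda Q}(u)^2\,d\nu(Q)\leq\int_{K'}R_Q(u)^2\,d\nu(Q).
	\]
	Put $\sigma:=t^{-2}$ and average over $u\in[t^2,2t^2]$, where $e^{-2\pi\sigma u}\geq e^{-4\pi}$. Using \eqref{plancherel}, Tonelli's theorem and \eqref{goal} for $K'$, we obtain
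	\begin{align*}
		\int_KR_Q(t^2)^2\,d\nu(Q)
		&\ll\sigma\int_{K'}\int_0^\infty R_Q(u)^2e^{-2\pi\sigma u}\,du\,d\nu(Q)\\
		&\ll\sigma^{1-n/2}\int_{-\infty}^\infty\frac{ds}{s^2+\sigma}
		=\pi\sigma^{(1-n)/2}=\pi t^{n-1}.
	\end{align*}
	By \eqref{gram}, this is Theorem \ref{main}.
\end{proof}

\section{Almost orthogonality in the theta series}\label{sec:theta}

Both ranges of $\abs z$ in \eqref{goal} will be handled by the next lemma, in which $\sigma$ is allowed to be large.

\begin{Lemma}\label{key}
	Let $K\subseteq\PD$ be compact. For all $z$ with $\sigma>0$ and $\abs z\geq1$,
	\[
		\int_K\abs{\theta_Q(z)-1}^2\,d\nu(Q)\ll\frac{\sigma^{-n/2}}{1+\sigma}.
	\]
\end{Lemma}

\begin{proof}
	Fix a smooth function $w\geq0$ with compact support in $\PD$ which is at least the density of $\nu$ on $K$. Choose $c>0$ such that $\pi Q[k]\geq c\norm k^2$ for all $k$ and all $Q$ in the support of $w$. The theta series converges absolutely and uniformly on this support, so the integral in the lemma is at most
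	\[
		\int\abs{\theta_Q(z)-1}^2w(Q)\,dQ=\sum_{k,l\neq0}I_{k,l},\qquad
		I_{k,l}:=\int e^{-\pi(zQ[k]+\bar zQ[l])}\,w(Q)\,dQ.
	\]
	On the support of $w$, the exponential has absolute value at most $e^{-c\sigma\norm k^2}$. Its exponent is linear in $Q$, and the coefficient of $q_{jj}$ is $-\pi(zk_j^2+\bar zl_j^2)$. By the triangle inequality,
	\[
		\abs{zk_j^2+\bar zl_j^2}\geq\abs z\abs{k_j^2-l_j^2}\geq\abs{k_j^2-l_j^2}.
	\]
	Integrate by parts twice in $q_{jj}$ for each $j$ with $k_j^2\neq l_j^2$. There are no boundary terms, and all the derivatives fall on the fixed function $w$, so
	\[
		\abs{I_{k,l}}\ll e^{-c\sigma\norm k^2}\prod_{j=1}^n\frac1{\max(1,|k_j^2-l_j^2|)^2}.
	\]
	As $l_j$ runs through $\Z$, the difference $k_j^2-l_j^2$ takes each integer value at most twice. The sum of the product over all $l\in\Z^n$ is therefore at most $(2+4\sum_{m\geq1}m^{-2})^n$, and
	\[
		\sum_{k,l\neq0}\abs{I_{k,l}}\ll\sum_{k\neq0}e^{-c\sigma\norm k^2}.
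	\]
	The last sum is $O(\sigma^{-n/2})$ for $\sigma\leq1$, by comparison with a Gaussian integral, and it is $O(e^{-c\sigma})$ for $\sigma\geq1$. In both cases it is $O(\sigma^{-n/2}/(1+\sigma))$.
\end{proof}

\section{Completing the proof of Theorem \ref{main}}\label{sec:end}

By Claim \ref{claim}, only \eqref{goal} remains to be checked. Let $K\subseteq\PD$ be compact and let $0<\sigma\leq1$. Note that $(\det Q)^{-1/2}$ is bounded on $K$.

If $\abs z\geq1$, then $F_Q(z)=(\theta_Q(z)-1)+O(1)$ on $K$, so Lemma \ref{key} gives
\[
	\int_K\abs{F_Q(z)}^2\,d\nu(Q)\ll\sigma^{-n/2}+1\ll\sigma^{-n/2}.
\]
This is \eqref{goal}, because $\abs z^2/(\abs z^2+\sigma)\geq1/2$.

If $\abs z<1$, then $1/z$ has absolute value greater than $1$ and real part $\sigma/\abs z^2$. We use \eqref{jacobi}, the invariance of $\nu$ under inversion, and Lemma \ref{key} for the compact set $K^{-1}:=\{Q^{-1}:Q\in K\}$:
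\begin{align*}
	\int_K\abs{F_Q(z)}^2\,d\nu(Q)
	&\ll\abs z^{-n}\int_{K^{-1}}\abs{\theta_Q(1/z)-1}^2\,d\nu(Q)\\
	&\ll\abs z^{-n}\,\frac{(\sigma/\abs z^2)^{-n/2}}{1+\sigma/\abs z^2}
	=\sigma^{-n/2}\,\frac{\abs z^2}{\abs z^2+\sigma}.
\end{align*}
Thus \eqref{goal} holds in both cases, and Theorem \ref{main} is proved.\qed

\section{Proof of Theorem \ref{diagonal}}\label{sec:diag}

Replace $\PD$ by the set of positive diagonal matrices, $dQ$ by $\prod_jdq_{jj}$, and $\nu$ by $\prod_jdq_{jj}/q_{jj}$. This set is closed under dilation and inversion, and \eqref{nu} still holds. In Lemma \ref{key} we integrated by parts only in the diagonal entries. Sections \ref{sec:setup}--\ref{sec:end} therefore apply without change, and give
\[
	\int_KR_Q(t^2)^2\,d\nu(Q)\ll t^{n-1}
\]
for every compact set $K$ of positive diagonal matrices. Take $K$ to be the set where $a^2\leq q_{jj}\leq b^2$ for all $j$, and substitute $q_{jj}=x_j^2$. Then $d\nu=2^n\prod_jdx_j/x_j\geq(2/b)^n\,dx$ on $[a,b]^n$, and the theorem follows.\qed

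\end{document}
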